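\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ot}{\otimes}
\newcommand{\uEnd}{\underline{\operatorname{End}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\maxSpec}{maxSpec}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
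\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{que}[theorem]{Question}

\begin{document}

\title{Module-finite Hopf algebras and algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an affine Hopf algebra over an algebraically closed field, and assume that $H$ is a finite module over its center. Such an algebra may have no nontrivial central Hopf subalgebra. We prove that its tensor category of representations is nevertheless Morita equivalent to one that is graded by an affine algebraic group $G$ of dimension $\GKdim H$, with finitely many simple objects in each degree. Consequently the irreducible representations of $H$ are distributed, finitely many at a time, over the double cosets of a finite subgroup of $G$, and their tensor products follow the multiplication of double cosets. No assumption is made on the characteristic, the radical or the Chevalley property. In positive characteristic we deduce that $H$ is a finite module over a cotriangular Hopf subalgebra. In characteristic zero this conclusion fails in general, but holds when $H$ is semiprime and generic tensor products are completely reducible.
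\end{abstract}

\maketitle

\section*{Introduction}

Call a Hopf algebra \textit{module-finite} if it is affine and is a finitely generated module over its center. Quantum groups at roots of unity, enveloping algebras of finite-dimensional Lie algebras in positive characteristic, and group algebras of finitely generated abelian-by-finite groups are module-finite. So are all affine noetherian PI Hopf algebras of finite global dimension (see \cite{WZ03} and \cite[\S3]{Br07}), and all affine prime Hopf algebras of Gelfand--Kirillov dimension one \cite{SSW85}. By a recent theorem of Huang--Tang--Wang--Zhang \cite{HTWZ}, the word ``affine'' may be replaced by ``noetherian'' in the definition.

The representation theory of these algebras has mostly been developed under the further hypothesis that $H$ is finite over a central \textit{Hopf} subalgebra $C$. Then $G=\maxSpec C$ is an algebraic group, and the tensor category $H\text{-mod}$ of finite-dimensional modules is $G$-graded, with finitely many simple objects in each degree. This grading underlies the Clebsch--Gordan formulas of De Concini--Procesi--Reshetikhin--Rosso \cite{DPRR05} and the study of lowest discriminant ideals by Mi--Wu--Yakimov \cite{MWY25} and Huang--Mi--Qi--Wu \cite{HMQW}. It also underlies the criterion for the Chevalley property due to Huang--Qi--Wu--Zhu \cite{HQWZ}, who show moreover that the lowest discriminant subvariety is a subgroup of $G$ when the identity fiber has the Chevalley property.

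How restrictive is this hypothesis? For group algebras in characteristic zero, a polynomial identity forces an abelian subgroup of finite index \cite{IP64}. Brown asked whether, likewise, every affine noetherian PI Hopf algebra is finite over a commutative normal Hopf subalgebra \cite[Question B]{Br98}; the algebras that are have been studied in \cite{BC21}. Gelaki and Letzter \cite{GL03} gave a counterexample, and Brown proposed weaker versions \cite[Questions C, D]{Br07}. Finiteness over the center does not rescue the original statement: there are noncommutative module-finite Hopf algebras with no nontrivial proper Hopf subalgebra at all (Example \ref{eg-twist}). What remains is the following problem.

\begin{que}
Is the representation theory of an arbitrary module-finite Hopf algebra governed by an algebraic group?
\end{que}

Our main theorem says that it is. The base field $\kk$ is algebraically closed, of any characteristic.

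\begin{theorem}[Theorems \ref{thm-grading} and \ref{thm-cosets}]\label{main-1}
Let $H$ be a module-finite Hopf algebra and let $\cC=H\text{-mod}$. There are an affine algebraic group $G$ with $\dim G=\GKdim H$ and a finite subgroup $F\subseteq G$ such that the following hold.
\begin{itemize}
\item[(a)] There is a finite-dimensional $H$-simple module algebra $A$ such that the tensor category $\cD$ of $A$-bimodules in $\cC$ has a grading
$$\cD=\bigoplus_{g\in G}\cD_{g}.$$
\item[(b)] There is a decomposition $\cC=\bigoplus_{FgF\in F\backslash G/F}\cC_{FgF}$ with
$$\cC_{FgF}\ot\cC_{FhF}\subseteq\sum_{x\in F}\cC_{FgxhF},\qquad (\cC_{FgF})^{*}=\cC_{Fg^{-1}F}.$$
\item[(c)] Every $\cD_{g}$ and every $\cC_{FgF}$ is nonzero. Its number of simple objects is finite, and is bounded independently of $g$.
\end{itemize}
\end{theorem}

The category $\cD$ is Morita equivalent to $\cC$. Thus, up to Morita equivalence, every module-finite Hopf algebra carries the grading that a large central Hopf subalgebra would provide. The statement is false for general affine noetherian PI Hopf algebras (Example \ref{eg-block}). It has content even for finite-dimensional Hopf algebras: we deduce that a Hopf automorphism which is inner as an algebra automorphism has only roots of unity as eigenvalues (Corollary \ref{cor-inner}).

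The second result returns from the category to the Hopf algebra. It replaces ``commutative'' in Brown's question by ``cotriangular'', which is the corresponding property of the comodule category. Let $Z$ be the center of $H$. We say that \textit{generic tensor products are completely reducible} if $V\ot W$ is completely reducible for all irreducible $V,W$ whose pair of central characters lies in some fixed dense open subset of $\maxSpec Z\times\maxSpec Z$. This is the behaviour studied in \cite{DPRR05}, and it is a generic form of the Chevalley property.

\begin{theorem}[Theorem \ref{thm-cotri}]\label{main-2}
Let $H$ be a module-finite Hopf algebra. Assume one of the following:
\begin{itemize}
\item[(i)] $\operatorname{char}\kk>0$;
\item[(ii)] $H$ is semiprime and generic tensor products are completely reducible.
\end{itemize}
Then $H$ is a finitely generated module over a cotriangular Hopf subalgebra whose universal $r$-form factors through a finite-dimensional Hopf quotient.
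\end{theorem}

In characteristic zero some hypothesis is necessary (Example \ref{eg-divided}). We do not know whether semiprimeness alone suffices.

The proof of Theorem \ref{main-1} has two main steps. First, an extremal argument produces $A$ such that the objects $L\ot L^{*}$, for $L$ simple in $\cD$, involve only finitely many composition factors. It is modelled on the proofs of the Schlichting--Bergman--Lenstra theorem on commensurable subgroups \cite{Sc80,BL89,Wa98}. Second, we show that these composition factors generate a subcategory with finitely many simple objects (Theorem \ref{thm-rigid}). This is a rigidity statement, but the trace methods behind Ocneanu rigidity \cite{ENO05} are unavailable without semisimplicity or in positive characteristic. Instead, if the subcategory were infinite, an argument of Choquet--Deny type \cite{CD60} would give a valuation on it. The valuation leads to objects resembling dual baby Verma modules (compare \cite{BT18}), and these force a block to be infinite. Our lemmas on simple algebras adapt ideas of Skryabin \cite{Sk07}, Skryabin--Van Oystaeyen \cite{SVO06} and Coulembier--Stroi\'nski--Tubbenhauer \cite{CST} to categories with neither a fiber functor nor projective objects.

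The paper is arranged as follows. Section \ref{sec-prelim} contains preliminaries on the adjoint action and on simple algebras in tensor categories. The two steps above occupy \S\ref{sec-morita} and \S\ref{sec-rigid}. We construct $G$ and prove Theorem \ref{main-1} in \S\ref{sec-group}. Theorem \ref{main-2} and the examples are in \S\ref{sec-cotri}.

\section{Preliminaries}\label{sec-prelim}

We follow \cite{Mo93} for Hopf algebras and \cite{EGNO} for tensor categories. The summation sign in Sweedler's notation is omitted, and ``irreducible'' and ``simple'' are synonyms.

\subsection{Module-finite Hopf algebras}
Throughout, $H$ is a module-finite Hopf algebra with center $Z$. We put $\Omega=\maxSpec Z$ and $\cC=H\text{-mod}$. The algebra $Z$ is affine by the Artin--Tate lemma, and the antipode $S$ is bijective \cite{Sk06}. Simple modules have bounded finite dimension, and only finitely many of them have a given central character. By Krull's intersection theorem, the finite-dimensional modules separate the elements of $H$.

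For $X\in\cC$, let $\supp X\subseteq\Omega$ be the set of central characters of its composition factors. For $\cS\subseteq\Omega$, the largest submodule $X_{\cS}$ supported in $\cS$ is a direct summand, with a unique complement.

Write $h\cdot b=h_{(1)}bS(h_{(2)})$ for the adjoint action, and put
$$B=\{b\in H\mid \dim H\cdot b<\infty\},\qquad B^{+}=B\cap\operatorname{Ker}\varepsilon.$$
The coideal property below is well known; see \cite{KLNY20}.

\begin{lemma}\label{lem-B}
The subalgebra $B$ contains $Z$, is stable under the adjoint action, and satisfies $\Delta(B)\subseteq H\ot B$. We have $B=ZX_{B}$ for some finite-dimensional adjoint submodule $X_{B}$. Moreover, $I=HB^{+}$ is a Hopf ideal of finite codimension.
\end{lemma}
\begin{proof}
The coideal property follows from
$$b_{(1)}\ot h\cdot b_{(2)}=S(h_{(1)})(h_{(2)}\cdot b)_{(1)}h_{(3)}\ot(h_{(2)}\cdot b)_{(2)}.$$
The submodule $X_{B}$ exists because $H$ is a noetherian $Z$-module. The identity $bh=h_{(2)}(S^{-1}(h_{(1)})\cdot b)$ shows that $I$ is an ideal. It is a coideal, and it has finite codimension because it contains $H(Z\cap\operatorname{Ker}\varepsilon)$. A bi-ideal of finite codimension is a Hopf ideal.
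\end{proof}

\subsection{Characters of tensor categories}
The left and right duals of an object $X$ are $X^{*}$ and ${}^{*}X$, so that
$$\Hom(Y\ot X,W)\cong\Hom(Y,W\ot X^{*}),\qquad\Hom(X^{*}\ot Y,W)\cong\Hom(Y,X\ot W).$$
The object $E(X)=X\ot X^{*}$ is an algebra acting on $X$ from the left. If $X\neq0$, then $\one$ is a subobject of $E(X)$ and a quotient of $X^{*}\ot X$. We write $X\preceq Y$ if $[X:L]\leq[Y:L]$ for every simple $L$.

A \textit{character} is a ring homomorphism $f$ from the Grothendieck ring to $\mathbb{R}$ that is positive on nonzero objects. It is \textit{moderate} if $f(E(L))$ is bounded as $L$ ranges over the simple objects. In that case $f^{*}(X)\coloneqq f(X^{*})$ is also a moderate character, and
\begin{equation}\label{eq-bidual}
f(X^{**})=f(X).
\end{equation}
Indeed, $f(L)f(L^{*})$ and $f(L^{*})f(L^{**})$ lie between $1$ and a constant. So $f(X^{**})/f(X)$ is bounded above and below on all nonzero objects, and \eqref{eq-bidual} follows by taking tensor powers.

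A \textit{bounded dimension} is a character $d$ with $d^{*}=d$ that is bounded on simple objects. It satisfies $d(X)\geq1$ for $X\neq0$. On $\cC$ the vector space dimension is a bounded dimension.

\subsection{Simple algebras}
In this subsection we work in a tensor category with a bounded dimension $d$. Each statement has a mirror image, with left and right exchanged. A left module $N$ over an algebra $R$ is \textit{faithful} if $R\to E(N)$ is injective. The algebra $R$ is \textit{simple} if it is nonzero and has no nonzero proper ideal.

\begin{lemma}\label{lem-rank}
Let $R$ be a simple algebra and $f$ a moderate character. For every right $R$-module $M$ and every left $R$-module $N$,
$$f(M\ot_{R}N)=f(M)f(N)/f(R).$$
In particular, $\ot_{R}$ is exact in both variables.
\end{lemma}
\begin{proof}
A simple left module $N$ is a quotient of $R\ot Y$ for a simple object $Y$. Hence $f(N)f(N^{*})\leq c$ for a constant $c$. Let $\rho\leq f(M)$ be the supremum of $f(M\ot_{R}N)/f(N)$ over the simple modules $N$, and put
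$$\delta(N)=\rho f(N)-f(M\ot_{R}N)$$
for all modules $N$. By right exactness, $\delta$ is superadditive on short exact sequences. So it is nonnegative, and it does not increase on passing to subquotients. Also $\delta(N\ot Y)=\delta(N)f(Y)$.

Let $N$ be simple and $N'$ arbitrary. As $N$ is faithful, $N'$ is a quotient of $R\ot N'\subseteq N\ot N^{*}\ot N'$. Hence $\delta(N')\leq cf(N')\,\delta(N)/f(N)$. The last ratio can be made arbitrarily small, so $\delta=0$. Taking $N=R$ determines $\rho$. Exactness follows from right exactness and the additivity of the formula.
\end{proof}

\begin{lemma}\label{lem-prime}
\begin{itemize}
\item[(a)] An algebra $R$ with a faithful simple module is simple.
\item[(b)] Let $M$ be an $(R,R')$-bimodule that is simple over $R$ and faithful over $R'$. Then $R'$ has no nonzero proper left ideal.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Every nonzero ideal maps the given module onto itself, so products of nonzero ideals are nonzero. Therefore the non-faithful left modules form a Serre subcategory. For $Y\neq0$, a module $N$ is faithful if and only if $N\ot Y$ is. Let $g(N)$ be the sum of $d$ over the faithful composition factors of $N$.

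Let $V$ range over the faithful simple modules and $Y,Y'$ over the simple objects. Let $c$ be an upper bound for $d(V\ot Y\ot Y')$, and let $\gamma$ be the infimum of $g(V\ot Y)/d(V\ot Y)$. Choose $V,Y$ for which this ratio is less than $\gamma+1/c$, and let $V'$ be a faithful composition factor of $V\ot Y$.

Suppose $J$ is a nonzero proper ideal. Then $R/J$ is a nonzero non-faithful subquotient of $V'\ot V'^{*}$. So $V'\ot Y'$ has a non-faithful composition factor for some simple $Y'$, and
$$g(V\ot Y\ot Y')\leq g(V\ot Y)d(Y')-1<\gamma\,d(V\ot Y\ot Y').$$
Applying the definition of $\gamma$ to the composition factors of $Y\ot Y'$ gives the opposite inequality, a contradiction.

(b) For a nonzero left ideal $J$ of $R'$, the subobject $MJ$ is a nonzero $R$-submodule, so $MJ=M$. Hence products of nonzero ideals of $R'$ are nonzero, and some composition factor of the regular module is faithful. By (a), $R'$ is simple. Now $d(M)\leq d(M\ot_{R'}J)=d(M)d(J)/d(R')$, so $J=R'$.
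\end{proof}

For right $R$-modules $M,N$, the internal Hom is
$$[M,N]_{R}=(M\ot_{R}{}^{*}N)^{*}\subseteq N\ot M^{*}.$$
It represents $X\mapsto\Hom_{R}(X\ot M,N)$. For a left module $M$ we write $\uEnd_{R}(M)\subseteq{}^{*}M\ot M$ for the mirror construction, an algebra acting on $M$ from the right. If $R$ is simple, internal Homs are exact in both variables, and Lemma \ref{lem-rank} and \eqref{eq-bidual} give
\begin{equation}\label{eq-end}
f([M,M]_{R})=\frac{f(E(M))}{f(R^{*})},\qquad f(\uEnd_{R}(M))=\frac{f(E(M))}{f(R^{*})}
\end{equation}
for right and left modules $M$, respectively.

Still for simple $R$, internal Homs between nonzero modules are nonzero. So the usual Morita theory applies; the proofs in \cite[\S\S7.9--7.12]{EGNO} use finiteness only for the existence and exactness of internal Homs. We need two consequences.
\begin{itemize}
\item A nonzero left $R$-module $M$ is an invertible $(R,\uEnd_{R}(M))$-bimodule.
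\item The $R$-bimodules form a tensor category with bounded dimension $d/d(R)$. The left dual of $M$ is $M^{\vee}=[M,R]_{R}$, and $M\ot_{R}M^{\vee}\cong[M,M]_{R}$.
\end{itemize}

\section{A Morita equivalence}\label{sec-morita}

\begin{proposition}\label{prop-A}
There are an algebra $A$ in $\cC$ and a finite set $\cS\subseteq\Omega$ such that:
\begin{itemize}
\item[(a)] $A$ has no nonzero proper left ideal in $\cC$, and the ideal $I$ of Lemma \ref{lem-B} annihilates $A$;
\item[(b)] $\supp[W,W]_{A}\subseteq\cS$ for every simple right $A$-module $W$ in $\cC$.
\end{itemize}
\end{proposition}
\begin{proof}
\textit{Step 1: an extremal module.} For a finite set $\cS\supseteq\supp(\kk\oplus X_{B})$ and a simple module $V$, put
$$i_{\cS}(V)=\dim E(V)/\dim E(V)_{\cS},\qquad m(\cS)=\max_{V}i_{\cS}(V).$$
Only finitely many values can occur. Fix $\cS$ for which $m=m(\cS)$ is minimal, and let $N$ be the direct sum of the simple modules supported in $\cS$.

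Let $\cY$ range over the irreducible components of the varieties of $n$-dimensional representations of $H$, where $n$ is at most the largest dimension of a simple module. There are finitely many such $\cY$. For $Y\in\cY$ put $\Phi(Y)=N^{*}\ot Y^{*}\ot N\ot Y\ot N$. For each $c\in\Omega$, the condition $c\in\supp\Phi(Y)$ is closed in $Y$. Choose a finite set $\cT\supseteq\cS$ that contains
\begin{itemize}
\item the supports of $N\ot N$, ${}^{*}N\ot N$ and $N\ot N^{*}$;
\item for each $\cY$, the set $\bigcap_{Y\in\cY}\supp\Phi(Y)$.
\end{itemize}
By minimality, $m(\cT)=m$. Choose $V$ with $i_{\cT}(V)=m$. Since $i_{\cT}(V)\leq i_{\cS}(V)\leq m$, we get
$$E(V)=A_{1}\oplus E',\qquad A_{1}=E(V)_{\cS}=E(V)_{\cT},\qquad\supp E'\cap\cT=\varnothing.$$
The first condition on $\cT$ shows that $A_{1}$ is a subalgebra. By adjunction it also shows that $A_{1}\ot E'$ and $E'\ot A_{1}$ have no simple quotient supported in $\cS$. So $E'$ is an $A_{1}$-subbimodule. The algebra $A_{1}$ is simple by Lemma \ref{lem-prime}(a).

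\textit{Step 2: generic $A_{1}$-modules.} By the second condition on $\cT$, we have $\supp\Phi(Y)\cap\supp E'=\varnothing$ for all $Y$ in a dense open subset of each $\cY$. Take such a $Y$, and let $W$ be a composition factor of the right $A_{1}$-module $Y\ot A_{1}$. We claim that $R=[W,W]_{A_{1}}$ is supported in $\cS$.

We have $\Hom(N,W\ot E'\ot W^{*})\cong\Hom(W^{*}\ot N\ot W,E')=0$. Hence $W\ot E'\ot W^{*}$ has no composition factor supported in $\cS$. Put $U=W\ot_{A_{1}}V$. By adjunction,
$$E(U)\cong[W,W\ot_{A_{1}}E(V)]_{A_{1}}=R\oplus[W,W\ot_{A_{1}}E']_{A_{1}},$$
where $R$ is embedded as a subalgebra through its action on $U$. The last summand is a subquotient of $W\ot E'\ot W^{*}$. Therefore $E(U)_{\cS}=R_{\cS}$.

The module $U$ is simple. Indeed, let $U_{1}\subseteq U$ be a nonzero submodule. The right ideal $U_{1}\ot U^{*}$ of $E(U)$ has $\kk$ as a composition factor, so it meets $R$ nontrivially. By the mirror image of Lemma \ref{lem-prime}(b), $R$ has no nonzero proper right ideal. Thus $U_{1}\ot U^{*}$ contains the unit, and $U_{1}=U$.

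Lemma \ref{lem-rank} and \eqref{eq-end} give $\dim E(U)=m\dim R$. Hence
$$m\geq i_{\cS}(U)=m\dim R/\dim R_{\cS},$$
which proves the claim.

\textit{Step 3: all $A_{1}$-modules.} Consider the pairs consisting of $Y\in\cY$ and a filtration of $Y\ot A_{1}$, of a given dimension type, by right $A_{1}$-submodules in $\cC$. They form a variety that is projective over $\cY$. For each factor $W$ of the filtration, the modules $[W,W]_{A_{1}}$ have constant dimension by \eqref{eq-end}, so they form a vector bundle on this variety. Being supported in $\cS$ is therefore a closed condition. By Step 2, every $Y\in\cY$ now admits a filtration all of whose factors satisfy this condition.

Every simple right $A_{1}$-module is a quotient of $Y\ot A_{1}$ for some simple $Y$, hence a subquotient of one of these factors. By exactness of internal Homs, (b) holds for $A_{1}$.

\textit{Step 4: passing to the commutant.} Put $A=\uEnd_{A_{1}}(V)$. It is Morita equivalent to $A_{1}$, so it satisfies (b). It has no nonzero proper left ideal by Lemma \ref{lem-prime}(b).

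Concretely, $A$ consists of the $A_{1}$-linear maps $\varphi:V\to V$, on which $h\in H$ acts by $\varphi\mapsto h_{(2)}\varphi S^{-1}(h_{(1)})$. The image of $B$ in $E(V)=\End_{\kk}(V)$ is spanned by the image of $X_{B}$, so it lies in $A_{1}$. Since $\Delta(B)\subseteq H\ot B$, an element $b\in B$ sends $\varphi$ to $\varphi\,b_{(2)}S^{-1}(b_{(1)})=\varepsilon(b)\varphi$. Thus $I$ annihilates $A$.
\end{proof}

From now on $A$ is this algebra, and $\cD$ is the tensor category of $A$-bimodules in $\cC$.

\begin{corollary}\label{cor-D}
The category $\cD$ has the following properties.
\begin{itemize}
\item[(D1)] It has a bounded dimension.
\item[(D2)] It is the category of finite-dimensional modules over an algebra $\widetilde{H}$ that is finite over the affine central subalgebra $Z$.
\item[(D3)] The set $\Sigma$ of all composition factors of the objects $E(L)$, for $L$ simple in $\cD$, is finite.
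\end{itemize}
\end{corollary}
\begin{proof}
Property (D1) was noted in \S\ref{sec-prelim}. The $A$-bimodules in $\cC$ are the finite-dimensional modules over a crossed product $\widetilde{H}$ with underlying space $A\ot H\ot A$. For $z\in Z$ we have $\Delta(z)\in H\ot B$. We also have $\Delta(z)\in S(B)\ot H$, because $S(Z)=Z$. Since $I$ is a Hopf ideal annihilating $A$, the action of $z$ commutes with both actions of $A$. This gives (D2).

A simple bimodule $L$ is a quotient of $A\ot W$ for a simple right module $W$. So $L\ot_{A}L^{\vee}\cong[L,L]_{A}$ is a subquotient of $A\ot[W,W]_{A}\ot A^{*}$ in $\cC$. Its central characters therefore lie in a fixed finite set, and (D3) follows from (D2).
\end{proof}

\section{Finiteness of the adjoint subcategory}\label{sec-rigid}

In this section $\cD$ is any tensor category satisfying (D1)--(D3). Its tensor product and duals are written $\ot$ and ${}^{*}$. The set $\Sigma$ is stable under double duals, so $\Sigma\cup\Sigma^{*}$ is stable under duals. Let $\nu$ be the direct sum of its members. Let $\cA$ be the Serre subcategory generated by the tensor powers of $\nu$. It is a tensor category.

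\begin{theorem}\label{thm-rigid}
The category $\cA$ has finitely many simple objects.
\end{theorem}

\subsection{Construction of characters}

\begin{lemma}\label{lem-conj}
Let $X\in\cA$. As $L$ ranges over $\Irr(\cD)$, the composition factors of $L\ot X\ot L^{*}$ and of $L^{*}\ot X\ot L$ lie in a finite subset of $\Irr(\cA)$.
\end{lemma}
\begin{proof}
Call $X$ good if the assertion holds for $L\ot X\ot L^{*}$. Good objects are closed under subquotients and extensions. They are closed under tensor products because $\one\preceq L^{*}\ot L$.

Let $W$ be simple, and let $U$ be a simple subobject of $L\ot W$. Then $W$ is a quotient of $L^{*}\ot U$, so
\begin{equation}\label{eq-product}
L\ot W\preceq E(L)\ot U.
\end{equation}
Hence $L\ot E(W)\ot L^{*}\preceq E(L)\ot E(U)\ot E(L)^{*}$, and the members of $\Sigma$ are good.

Since ${}^{*}L\preceq E({}^{*}L)\ot L^{*}$, the assertion also holds for $L\ot X\ot{}^{*}L$ whenever $X$ is good. The left dual of this object is $L\ot X^{*}\ot L^{*}$, so $X^{*}$ is good. Thus all objects of $\cA$ are good. Replacing $L$ by $L^{*}$ in $L\ot X\ot{}^{*}L$ gives the second family.
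\end{proof}

\begin{lemma}\label{lem-char}
Suppose that $\Irr(\cA)$ is infinite. For every $\lambda>d(\nu)$ there is a character $f_{\lambda}$ of $\cA$ with $f_{\lambda}(\nu)=\lambda$. Every character of $\cA$ is moderate.
\end{lemma}
\begin{proof}
The last assertion follows from (D1) and (D3). Let $K$ be the set of additive functions $f:\Gr(\cA)\to\mathbb{R}$ that are nonnegative on objects and satisfy
$$f(\one)=1,\qquad f(U\ot\nu)=\lambda f(U)\quad\text{for all }U.$$
For simple $U$ there is $k$ with $U\preceq\nu^{\ot k}$ and $\one\preceq U\ot\nu^{\ot k}$. Then $\lambda^{-k}\leq f(U)\leq\lambda^{k}$ for all $f\in K$. So $K$ is convex, and is compact for pointwise convergence.

To see that $K\neq\varnothing$, choose distinct simple objects $U_{1},U_{2},\dots$ of $\cA$, and put
$$g_{n}(U)=\sum_{j\geq0}\lambda^{-j}[U\ot\nu^{\ot j}:U_{n}].$$
The series converges because $\lambda>d(\nu)$, and $g_{n}(\one)>0$. Moreover, $g_{n}(U\ot\nu)=\lambda g_{n}(U)-\lambda[U:U_{n}]$. Hence the functions $g_{n}/g_{n}(\one)$ are pointwise bounded, and each of their limit points lies in $K$.

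Let $f$ be an extreme point of $K$, and let $X\in\cA$. The function $f(X\ot-)$ satisfies the same eigenvalue equation. For simple $U$ we have $X\ot U\preceq U\ot(U^{*}\ot X\ot U)$. By Lemma \ref{lem-conj} and (D1), it follows that $f(X\ot U)\leq cf(U)$, with $c$ independent of $U$. Extremality forces $f(X\ot-)$ to be proportional to $f$. Evaluating at $\one$ gives $f(X\ot U)=f(X)f(U)$.
\end{proof}

\subsection{Valuations and costandard objects}
Let $(f_{\lambda})$ be characters of $\cA$, indexed by large integers $\lambda$, such that $\log f_{\lambda}(X)/\log\lambda$ is bounded for each $X\neq0$. Taking limits along a fixed nonprincipal ultrafilter, define
$$\beta(X)=-\lim\frac{\log f_{\lambda}(X)}{\log\lambda},\qquad\tau(X)=-\beta(X^{*}),\qquad w(X)=\tau(X)-\beta(X).$$
Put $\beta(0)=+\infty$ and $\tau(0)=-\infty$. Both $\beta$ and $\tau$ are additive on tensor products. The number $\beta(X)$ is the minimum of $\beta$ over the composition factors of $X$, and $\tau(X)$ is the maximum of $\tau$. By \eqref{eq-bidual},
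$$w(X)=w(X^{*})=\tau(E(X))=-\beta(E(X))\geq0.$$
One may think of $\beta$ and $\tau$ as the bottom and top weights, and of $w$ as the width.

For a simple $L\in\cA$, consider its injective hull in the ind-completion of $\cA$. Let $\nabla(L)$ be the largest subobject of this hull that contains $L$ and such that all composition factors of $\nabla(L)/L$ have $\beta>\beta(L)$. If $\beta(Y)>\beta(L)$, then $\Hom(Y,\nabla(L))=0$, and $\Ext^{1}(Y,\nabla(L))=0$ by maximality. Hence
\begin{equation}\label{eq-univ}
\Hom(X,\nabla(L))\xrightarrow{\ \sim\ }\Hom(X',\nabla(L))\quad\text{if }X'\subseteq X\text{ and }\beta(X/X')>\beta(L).
\end{equation}

Let $\mathfrak{B}$ be the finite set of simple objects of $\cA$ that have the same central character as $\one$.

\begin{lemma}\label{lem-nabla}
The objects $\nabla(L)$ have bounded finite length, and their widths take finitely many values.
\end{lemma}
\begin{proof}
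An endomorphism of $\nabla(L)$ that vanishes on $L$ is zero, because its image cannot contain $L$. So $\nabla(L)$ is annihilated by a maximal ideal $\mathfrak{m}$ of $Z$. Having simple socle, it embeds in the dual of $\widetilde{H}/\mathfrak{m}\widetilde{H}$, whose dimension is bounded.

Suppose $\Ext^{1}(L',L'')\neq0$ for simple $L',L''\in\cA$. Then $\Ext^{1}(L'\ot{}^{*}L'',\one)\neq0$, so $L'\ot{}^{*}L''$ has a quotient $X\in\mathfrak{B}$. By adjunction, $L'\subseteq X\ot L''$. Going up the socle series, we find an object $X_{0}$, independent of $L$, with $\nabla(L)\preceq X_{0}\ot L$. By (D3), the composition factors of all the objects $E(\nabla(L))$ lie in a finite set.
\end{proof}

Let $w_{0}$ be the largest width of an object $\nabla(L)$. For an object $M$ of width $w_{0}$, let $R(M)$ be the largest subobject of $E(M)$ with $\beta\geq0$. It is a subalgebra, and $\beta(R(M))=0$.

\begin{lemma}\label{lem-top}
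If $w(M)=w_{0}$, then $\tau(E(M)/R(M))<w_{0}$. Consequently $\tau(R(M))=w_{0}$.
\end{lemma}
\begin{proof}
Otherwise, choose a subobject $X\subseteq E(M)/R(M)$ that is minimal with $\tau(X)=w_{0}$. It has a unique maximal subobject, and that subobject has $\tau<w_{0}$. So $X^{*}$ has a simple socle $L$ with $\beta(L)=-w_{0}<\beta(X^{*}/L)$. Thus $X^{*}\subseteq\nabla(L)$ and $w(X)\leq w_{0}$. This gives $\beta(X)\geq0$, contradicting the maximality of $R(M)$.
\end{proof}

\begin{proposition}\label{prop-polar}
There is a simple algebra $Q$ in $\cA$ with $\beta(Q/\one)>0$ and $\tau(Q)=w_{0}$.
\end{proposition}
\begin{proof}
Call an object $M$ \textit{admissible} if $w(M)=w_{0}$ and $M$ is a simple $R(M)$-module. Such objects exist. To see this, take $M_{0}=\nabla(L)$ of width $w_{0}$, and put $M=R(M_{0})L\subseteq M_{0}$. Every nonzero submodule of $M_{0}$ contains $L$, so $M$ is a simple $R(M_{0})$-module. If an ideal $J$ annihilates $M$, then $J\ot M_{0}\to M_{0}$ vanishes on $J\ot L$, so $J=0$ by \eqref{eq-univ}. Thus $R(M_{0})\subseteq E(M)$. By Lemma \ref{lem-top} we get $w(M)=w_{0}$, and $M$ is admissible.

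For admissible $M$, the algebra $R(M)$ is simple by Lemma \ref{lem-prime}(a). Put $Q(M)=\uEnd_{R(M)}(M)$. Apply \eqref{eq-end} to $f_{\lambda}$ and $f_{\lambda}^{*}$ and use Lemma \ref{lem-top}. This gives
$$\beta(Q(M))=-w_{0}+\tau(R(M))=0,\qquad\tau(Q(M))=w_{0}+\beta(R(M))=w_{0}.$$
By Lemma \ref{lem-prime}(b), $Q(M)$ has no nonzero proper left ideal.

Choose an algebra $Q$ of minimal length subject to these three properties: $\beta(Q)=0$, $\tau(Q)=w_{0}$, and no nonzero proper left ideal. Left multiplication embeds $Q$ in $R(Q)$, so the object $Q$ is admissible. Its commutant $\uEnd_{R(Q)}(Q)$ is a subalgebra of $\uEnd_{Q}(Q)=Q$ with the same three properties, so it equals $Q$. Now \eqref{eq-end} gives $d(R(Q))=d(Q)$, that is, $R(Q)=Q$. Therefore
$$f_{\lambda}^{*}(E(Q)/R(Q))=f_{\lambda}^{*}(Q)f_{\lambda}(Q)-f_{\lambda}^{*}(Q)=f_{\lambda}^{*}(Q)f_{\lambda}(Q/\one).$$
Passing to the limit, $\tau(E(Q)/R(Q))=w_{0}-\beta(Q/\one)$. Lemma \ref{lem-top} shows that $\beta(Q/\one)>0$.
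\end{proof}

\begin{proposition}\label{prop-width}
We have $w_{0}=0$. Moreover, $\tau(E(W))=0$ for every simple object $W$ of $\cD$.
\end{proposition}
\begin{proof}
Let $Q$ be as in Proposition \ref{prop-polar}. By \eqref{eq-univ}, the identity of $\nabla(L)$ extends uniquely to maps $Q\ot\nabla(L)\to\nabla(L)$ and $\nabla(L)\ot Q\to\nabla(L)$. By uniqueness again, these are module structures.

Every nonzero $Q$-module is faithful, so it has width at least $\tau(Q)=w_{0}$. Hence $w(\nabla(L))=w_{0}$. A nonzero submodule of $\nabla(L)$ contains $L$, so the quotient by it has width less than $w_{0}$ and must vanish. Thus $\nabla(L)$ is simple both as a left and as a right $Q$-module.

Conversely, let $N$ be a simple right $Q$-module. In a composition series of the object $N$, take the highest factor $L'$ with $\beta(L')=\beta(N)$. By \eqref{eq-univ} there is a nonzero map $N\to\nabla(L')$. It is $Q$-linear by uniqueness, so it is an isomorphism.

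Apply this to $N=\nabla(L)^{*}$. We find that $\nabla(L)$ has a simple head $\pi(L)={}^{*}L'$, that $\pi(L)$ determines $L$, and that
$$\tau(\pi(L))=\tau(\nabla(L))=\beta(L)+w_{0}.$$
The injective map $\pi$ preserves central characters, so it permutes the finite set $\mathfrak{B}$. Summing over $\mathfrak{B}$ gives
$$\sum_{L\in\mathfrak{B}}w(L)=|\mathfrak{B}|\,w_{0}.$$
Each term on the left is at most $w_{0}$, and $w(\one)=0$. Therefore $w_{0}=0$.

It follows that $\beta=\tau$ on simple objects and that $\nabla(L)=L$. So $\Ext^{1}(L',L)=0$ whenever $\beta(L')>\beta(L)$. If $\tau(E(W))>0$, then $E(W)$ therefore has a nonzero subobject $X$ with $\beta(X)>0$. A large power of $X$ vanishes in the algebra $E(W)$. But $XW=W$ because $W$ is simple, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm-rigid}}
Suppose that $\Irr(\cA)$ is infinite, and take the characters $f_{\lambda}$ of Lemma \ref{lem-char}. They satisfy the required bounds, and $\beta(\nu)=-1$. Apply Proposition \ref{prop-width} to the families $(f_{\lambda})$ and $(f_{\lambda}^{*})$. We obtain $\tau(E(W))=\beta(E(W))=0$ for all simple $W$. Hence $\beta(X)\geq0$ and $\beta(X^{*})\geq0$ for all $X\in\Sigma$. This contradicts $\beta(\nu)=-1$.\qed

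\section{The algebraic group of a module-finite Hopf algebra}\label{sec-group}

\subsection{The grading}
We keep the notation of \S\ref{sec-rigid}. The first half of the next proof is the construction of the universal grading \cite{GN08}.

\begin{proposition}\label{prop-grading}
There is a grading $\cD=\bigoplus_{\gamma\in\Gamma}\cD_{\gamma}$ by a group $\Gamma$ such that each $\cD_{\gamma}$ is nonzero and has a bounded finite number of simple objects.
\end{proposition}
\begin{proof}
For simple objects write $L'\sim L$ if $L'\preceq X\ot L$ for some $X\in\cA$. In that case $L'\ot L^{*}\in\cA$, so its right dual $L\ot{}^{*}L'$ lies in $\cA$. Since $L\subseteq L\ot{}^{*}L'\ot L'$, we get $L\sim L'$. So $\sim$ is an equivalence relation. Its classes have bounded size by Theorem \ref{thm-rigid} and (D1).

By \eqref{eq-product}, all composition factors of a product of two simple objects are equivalent. For $X\in\cA$ we have $L\ot X\preceq(L\ot X\ot L^{*})\ot L$, and the bracket lies in $\cA$ by Lemma \ref{lem-conj}. Hence the tensor product makes the set $\Gamma_{0}$ of classes a group. Write $|L|$ for the class of $L$.

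It remains to treat extensions. Let $\Lambda$ be the set of classes $|X|\neq e$ with $X$ simple and $\Ext^{1}(X,\one)\neq0$. Take a nonsplit extension $M$ of such an $X$ by $\one$, and let $L$ be simple. The extension $M\ot L$ does not split. For otherwise $M\ot E(L)$ would be a direct sum of two objects without common composition factors, and its subobject $M$ would split too. So $\Ext^{1}(L',L)\neq0$ for some simple $L'$ with $|L'|=|X||L|$.

Starting from $L=\one$, we see that every product of elements of $\Lambda$ is the class of a simple object with the central character of $\one$. Thus $\Lambda$ generates a finite subgroup $\Gamma_{1}$.

Whenever $\Ext^{1}(L',L)\neq0$, adjunction shows that both $|L'||L|^{-1}$ and $|L|^{-1}|L'|$ lie in $\Lambda\cup\{e\}$. Together with the above, this shows that $\Lambda$ is stable under conjugation. So $\Gamma_{1}$ is normal, and there are no extensions between simple objects with different images in $\Gamma=\Gamma_{0}/\Gamma_{1}$.
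\end{proof}

\subsection{Proof of Theorem \ref{main-1}}
Now $\cD$ is again the category of $A$-bimodules in $H\text{-mod}$.

\begin{theorem}\label{thm-grading}
The group $\Gamma$ is an affine algebraic group $G$, in such a way that the degree is a morphism on the varieties of irreducible representations of $\widetilde{H}$. Moreover, $\dim G=\GKdim H$.
\end{theorem}
\begin{proof}
By a \textit{family} we mean an algebraic family of nonzero homogeneous objects of $\cD$ of constant dimension, parametrized by a reduced affine variety. Let $\cO$ be the algebra of functions $u:\Gamma\to\kk$ such that $u\circ\deg$ is regular on each family. In characteristic $p$ we only require that some $p$-power of it be regular. By Lemma \ref{lem-rank}, tensor products of families over $A$ have constant dimension, so they are again families, locally on the base. In particular, $\cO$ is stable under left and right translations.

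\textit{The algebra $\cO$ separates points.} The Grothendieck ring of $\cD_{e}$ is transitive of finite rank, and the dimension function $d$ of $\cD$ is rational. By the Frobenius--Perron theorem \cite[\S3.3]{EGNO}, there is a nonzero $P\in\cD_{e}$ with $[X][P]=d(X)[P]$ for all $X\in\cD_{e}$. The $\Gr(\cD_{e})$-module $\Gr(\cD_{\gamma})$ is also transitive, since $M'\preceq(M'\ot_{A}M^{\vee})\ot_{A}M$ for simple $M,M'\in\cD_{\gamma}$. Its nonnegative eigenvector is therefore unique up to a scalar. So $[P\ot_{A}M]/\dim M$ is the same for all nonzero $M\in\cD_{\gamma}$.

For $x\in\widetilde{H}$, let $\chi_{x,M}$ be the characteristic polynomial of $x$ on $P\ot_{A}M$. Let $n$ be a common multiple of the dimensions of the simple objects. Then for each $\gamma$ there is a monic polynomial $\varphi_{x,\gamma}$ with
$$\varphi_{x,\gamma}^{\,\dim M}=\chi_{x,M}^{\,n}\quad\text{for all nonzero }M\in\cD_{\gamma}.$$
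The coefficients of $\chi_{x,M}$ are regular in families. The coefficients of a root of a monic polynomial are polynomials in the original coefficients, up to $p$-powers in characteristic $p$. So the coefficients of $\varphi_{x,\gamma}$ belong to $\cO$. They separate the points of $\Gamma$ by the Brauer--Nesbitt theorem.

\textit{A faithful representation.} The irreducible representations of $\widetilde{H}$ form open subsets of finitely many representation varieties. Let $\cY$ be the disjoint union of the members of a finite affine open cover of these subsets. Then $\deg:\cY\to\Gamma$ is surjective.

For $u\in\cO$, the function $(y,y')\mapsto u(\deg y\cdot\deg y')$ is regular on $\cY\times\cY$, up to a $p$-power. It is therefore a finite sum of products of functions of one variable; here we use that $\kk$ is perfect. So the translates of $u$ span a finite-dimensional space.

Since $\cY\times\cY$ is noetherian, finitely many elements of $\cO$ separate the points of $\Gamma$. The span of their right translates affords a faithful representation $\rho:\Gamma\to GL_{r}(\kk)$ with matrix coefficients in $\cO$. After a Frobenius twist if necessary, $\rho\circ\deg$ is a morphism on $\cY$. Its image $G=\rho(\Gamma)$ is a constructible subgroup, hence a closed subgroup.

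Finally, the degree $\cY\to G$ and the central character $\cY\to\Omega$ are surjective morphisms. For the latter, note that $Z$ acts on $A\ot Y\ot A$ through its action on $Y$. Each fiber of either morphism has finite image under the other. So $\dim G=\dim\Omega=\GKdim H$.
\end{proof}

Let $F\subseteq G$ be the finite set of degrees occurring in the bimodule $A\ot A$. Let $\cC_{FgF}$ be the Serre subcategory of those $Y\in\cC$ for which all degrees occurring in $A\ot Y\ot A$ lie in $FgF$.

\begin{theorem}\label{thm-cosets}
The set $F$ is a subgroup of $G$. The subcategories $\cC_{FgF}$ satisfy (b) and (c) of Theorem \ref{main-1}. Every object of $\cD_{g}$, regarded as an $H$-module, lies in $\cC_{FgF}$.
\end{theorem}
\begin{proof}
Since $\Hom_{\cD}(A\ot A,M)=\Hom_{\cC}(\kk,M)$, an element $g$ lies in $F$ if and only if some $M\in\cD_{g}$ contains the trivial $H$-module. Suppose that $M\in\cD_{g}$ and $M'\in\cD_{g'}$ both do. Then $M'$ contains the simple left $A$-module $A$. By exactness, $M\subseteq M\ot_{A}M'$ in $\cC$, so $gg'\in F$. Being finite and nonempty, $F$ is a subgroup.

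For $M\in\cD$ we have $A\ot M\ot A\cong(A\ot A)\ot_{A}M\ot_{A}(A\ot A)$. This proves the last assertion, and shows that $\cC_{FgF}\neq0$. Every $Y\in\cC$ embeds in $A\ot Y\ot A$, which is a direct sum of objects from the categories $\cC_{FgF}$. These categories have no simple object in common, so $Y$ decomposes accordingly.

A simple object of $\cC_{FgF}$ is a composition factor in $\cC$ of a simple bimodule with degree in $FgF$. This gives (c). The rule for tensor products follows from
$$A\ot Y\ot Y'\ot A\subseteq(A\ot Y\ot A)\ot_{A}(A\ot Y'\ot A).$$
The rule for duals then follows from $\kk\subseteq Y\ot Y^{*}$.
\end{proof}

This completes the proof of Theorem \ref{main-1}. Note that the component $\cC_{F}$ of the identity is a tensor subcategory with finitely many simple objects.

\subsection{The adjoint action}

\begin{proposition}\label{prop-adjoint}
Every finite-dimensional submodule $X$ of the adjoint representation of $H$ belongs to $\cC_{F}$.
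\end{proposition}
\begin{proof}
Let $M\in\cD_{g}$. Since $\Delta(B)\subseteq H\ot B$ and $I$ annihilates $A$, the action of $B$ on $M$ commutes with the right action of $A$. So the equivariant map $X\to\End_{\kk}(M)=E(M)$ takes values in $[M,M]_{A}\cong M\ot_{A}M^{\vee}$, which lies in $\cD_{e}$. Every finite-dimensional $H$-module embeds in a direct sum of such modules $M$, and finite-dimensional modules separate the elements of $H$. Hence $X$ embeds in an object of $\cD_{e}$.
\end{proof}

For semisimple Hopf algebras in characteristic zero, the next statement follows from Radford's theorem that the group of Hopf automorphisms is finite \cite{Ra90}.

\begin{corollary}\label{cor-inner}
Let $\varphi$ be a Hopf automorphism of a finite-dimensional Hopf algebra $K$. If $\varphi$ is inner as an algebra automorphism, then its eigenvalues are roots of unity.
\end{corollary}
\begin{proof}
Let $\varphi$ be conjugation by $u\in K$. Form the smash product $H=K\#\kk[t^{\pm1}]$, where $t$ is grouplike and acts by $\varphi$. The element $u^{-1}t$ is central, so $H$ is module-finite. The subspace $K$ is an adjoint submodule. By Proposition \ref{prop-adjoint}, its tensor powers involve only finitely many simple modules. So $t$ has only finitely many eigenvalues on them, and these include all powers of the eigenvalues of $\varphi$.
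\end{proof}

\section{Cotriangular Hopf subalgebras}\label{sec-cotri}

\subsection{The Hopf image of the adjoint action}
We use two published results.
\begin{itemize}
\item M\"uller's theorem \cite[Theorem III.9.2]{BG02}: two simple $H$-modules with the same central character are connected by a chain of nonsplit extensions.
\item Koll\'ar's theorem \cite[Theorem 6]{Ko12}: on a scheme of finite type over a field of positive characteristic, a finite set-theoretic equivalence relation has a geometric quotient. The quotient map is finite, and the quotient of an affine scheme is affine.
\end{itemize}

\begin{proposition}\label{prop-image}
Assume (i) or (ii) of Theorem \ref{main-2}. Then some Hopf ideal $I_{0}$ of finite codimension satisfies $I_{0}\cdot B=0$.
\end{proposition}
\begin{proof}
Put $X=X_{B}$, which lies in $\cC_{F}$ by Proposition \ref{prop-adjoint}. It suffices to find an ideal of finite codimension that annihilates all tensor powers of $X$. Their common annihilator is then a bi-ideal of finite codimension, and it annihilates $B=ZX$.

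For $Y\in\cC$, let $Z\ot Z$ act on $Y\ot H$ through the diagonal left action and through right multiplication on $H$. This module is finite over each factor, because $Y\ot H$ is free of finite rank as a left and as a right $H$-module. Its support $\mathcal{R}_{Y}\subseteq\Omega\times\Omega$ is thus closed, and finite over each factor. It consists of the pairs $(c',c)$ such that $c'\in\supp(Y\ot V)$ for some simple $V$ with central character $c$.

Take for $Y$ the sum of the simple objects of $\cC_{F}$, and let $\mathcal{R}$ be the equivalence relation generated by $\mathcal{R}_{Y}$. By M\"uller's theorem and Theorem \ref{main-1}, each class of $\mathcal{R}$ consists of central characters from a single component $\cC_{FgF}$. So the classes have bounded size, and $\mathcal{R}$ is a finite composite of copies of $\mathcal{R}_{Y}$ and its transpose. Hence $\mathcal{R}$ is closed and finite over each factor. It contains $\mathcal{R}_{X}$.

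(i) Let $\operatorname{char}\kk=p$. By Koll\'ar's theorem, $Z$ is finite over a subalgebra generated by finitely many elements $z$ that are constant on the classes of $\mathcal{R}$. For each such $z$, the operator $\Delta(z)-1\ot z$ is nilpotent on $X\ot H$. Its two terms commute, so $\Delta(z^{q})=1\ot z^{q}$ on $X\ot H$ for some power $q$ of $p$. The same equality then holds on $X\ot Y'$ for every module $Y'$. By induction, $z^{q}$ acts on every tensor power of $X$ as the scalar $\varepsilon(z^{q})$. The elements $z^{q}-\varepsilon(z^{q})$ generate an ideal of finite codimension in $H$.

(ii) Call a subset of $\Omega$ \textit{small} if its closure has dimension less than $\dim\Omega$. Images and preimages of small sets under $\mathcal{R}$, or under any $\mathcal{R}_{Y}$, are small.

Let $V$ be a simple module whose central character lies in a suitable dense open subset of $\Omega$. Then both $V\ot W$ and $V^{*}\ot W$ are completely reducible for all simple $W$ with central character outside a small set. After enlarging that set, $V\ot V^{*}\ot W$ is completely reducible too. Since $H$ is semiprime, these modules $V$ separate the elements of $H$. So $X$ embeds in a finite direct sum of modules $E(V)$. Consequently $X\ot W$ is completely reducible for all simple $W$ with central character outside a small set.

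Choose a simple $W$ such that the $\mathcal{R}$-class of its central character avoids this set. By induction, each $X^{\ot n}\ot W$ is a direct sum of simple modules $W'$ with central characters in that class. There are finitely many such $W'$. Since $X^{\ot n}\subseteq X^{\ot n}\ot W\ot W^{*}$, the annihilator of $\bigoplus_{W'}W'\ot W^{*}$ annihilates every $X^{\ot n}$.
\end{proof}

\subsection{Proof of Theorem \ref{main-2}}

\begin{theorem}\label{thm-cotri}
Suppose that a Hopf ideal $I_{0}$ of finite codimension satisfies $I_{0}\cdot B=0$; this holds under (i) or (ii) of Theorem \ref{main-2}. Then $H$ is a finitely generated module over a cotriangular Hopf subalgebra $L$, whose $r$-form factors through the image of $L$ in $\overline{H}=H/I_{0}$.
\end{theorem}
\begin{proof}
Let $\cB$ be the category of finite-dimensional left Yetter--Drinfeld modules over $H$ that are annihilated by $I_{0}$. It is a braided tensor category, with braiding
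\begin{equation}\label{eq-braid}
x\ot y\mapsto x_{(-1)}\cdot y\ot x_{(0)}.
\end{equation}
By Tannakian reconstruction, $\cB$ is the category of finite-dimensional left comodules over a coquasitriangular Hopf algebra $(T,r)$. Forgetting the action gives a Hopf algebra map $\pi:T\to H$. With the adjoint action and the coaction $\Delta$, the algebra $B$ is a union of objects of $\cB$. Hence $\pi(T)\supseteq B\supseteq Z$.

Pushing the coaction forward to $\overline{H}$ gives a braided tensor functor from $\cB$ to the Yetter--Drinfeld modules over $\overline{H}$. So $r$ factors through a finite-dimensional Hopf quotient $T\to\overline{T}$. Put
$$P=\{x\in T\mid x_{(1)}\ot\overline{x_{(2)}}=x\ot1\in T\ot\overline{T}\}.$$
This is a left coideal subalgebra of $T$. By the Kreimer--Takeuchi theorem \cite[Theorem 8.3.1]{Mo93}, $T$ is a finitely generated left and right $P$-module. Thus $H$ is finitely generated over $\pi(P)$.

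We claim that the double braiding $\mu$ on $P\ot Y$ is the identity for every $Y\in\cB$. Every $x\in P$ maps to $\varepsilon(x)1$ in $\overline{T}$, so $(\varepsilon\ot\mathrm{id})\mu=\varepsilon\ot\mathrm{id}$. A colinear map into $T\ot Y$ is determined by its composite with $\varepsilon\ot\mathrm{id}$, because $t\ot y\mapsto ty_{(-1)}\ot y_{(0)}$ is bijective. This proves the claim.

The finite-dimensional subcomodules of $P$ therefore generate a symmetric tensor subcategory of $\cB$. Its coefficients form a Hopf subalgebra $T'\subseteq T$ that contains $P$, and $r$ is cotriangular on $T'$. Put $L=\pi(T')$. Then $H$ is finitely generated over $L$.

By \eqref{eq-braid}, $r$ depends on one of its two arguments only through the image of that argument in $\overline{H}$. The same is true of its convolution inverse. On $T'$ this inverse is $r$ with the arguments exchanged. So on $T'$ the form $r$ depends on both arguments only through their images in $\overline{H}$. It descends to $L$ and to the image of $L$ in $\overline{H}$.
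\end{proof}

\begin{remark}
Let $\operatorname{char}\kk=0$. Every finite-dimensional triangular Hopf algebra is a twist of one whose $R$-matrix has rank at most two \cite{AEG01,EG03}. Apply this to the dual of the image of $L$ in $\overline{H}$. It shows that $L$ is a cocycle twist of a cotriangular Hopf algebra whose $r$-form has rank at most two. The latter corresponds, as in \cite{AEG01}, to a commutative Hopf superalgebra.
\end{remark}

\subsection{Examples}
In the following examples $\kk=\mathbb{C}$. The first is well known. It explains why Theorem \ref{main-1} involves a Morita equivalence and Theorem \ref{main-2} involves cotriangularity.

\begin{example}\label{eg-twist}
Let $G=PGL_{2}$, and let $F\subset G$ be a Klein four-group. Let $\sigma$ be a nondegenerate Hopf $2$-cocycle on $\cO(F)$, pulled back to $\cO(G)$, and put $H=\cO(G)^{\sigma}$. The $F$-bi-invariant functions form a central subalgebra over which $H$ is finite. The algebra $H$ is not commutative, because $F$ is not normal in $G$. Twisting does not change the set of Hopf subalgebras, and $G$ is simple. So the only Hopf subalgebras of $H$ are $\kk$ and $H$.
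\end{example}

\begin{example}\label{eg-block}
Let $q\in\kk^{\times}$ have infinite order. Let $H$ be generated by commuting grouplike elements $g,t^{\pm1}$ and an element $x$, with
$$g^{2}=1,\qquad x^{2}=0,\qquad gx=-xg,\qquad tx=qxt,\qquad\Delta(x)=x\ot1+g\ot x.$$
It is finite over $\kk[t^{\pm1}]$, so it is affine, noetherian and PI. The one-dimensional modules given by $g\mapsto(-1)^{n}$ and $t\mapsto q^{n}$, for $n\in\mathbb{Z}$, are linked by nonsplit extensions. So $H\text{-mod}$ has no decomposition as in Theorem \ref{main-1}(b) and (c).
\end{example}

\begin{example}\label{eg-divided}
Let $q$ be a primitive $l$-th root of unity with $l\geq3$. Let $H$ be the divided power Borel algebra with basis $g^{i}x^{(j)}$, for $i\in\mathbb{Z}/l$ and $j\geq0$, where $g$ is grouplike and
$$gx^{(j)}=q^{j}x^{(j)}g,\quad x^{(i)}x^{(j)}=\binom{i+j}{i}_{q}x^{(i+j)},\quad\Delta(x^{(j)})=\sum_{i=0}^{j}x^{(i)}g^{j-i}\ot x^{(j-i)}.$$
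It is finite over the central subalgebra $\kk[x^{(l)}]$, and it is coradically graded. An infinite-dimensional Hopf subalgebra contains a nontrivial skew-primitive element, so it contains $g$ and $x^{(1)}$. For any $r$-form on it, the relation $gx^{(1)}=qx^{(1)}g$ forces $r(g,g)=q^{\pm1}$, whereas cotriangularity requires $r(g,g)^{2}=1$. So $H$ is not finite over any cotriangular Hopf subalgebra. Thus Theorem \ref{main-2} does not extend to all module-finite Hopf algebras in characteristic zero, although Theorem \ref{main-1} applies to them.
\end{example}

\end{document}
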